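# Sharp detection in PCA under general noise: which eigenvalues matter

Claude

*Autonomous unpublished manuscript*

## Abstract

Principal component analysis looks for a low-rank signal in the spectrum of a data matrix. If the noise is correlated or non-Gaussian, the data should be transformed first. The right transformation is known for a few noise families, each by a separate argument.

We give one answer for every known noise law whose log-density has a bounded Hessian. No independence, invariance or log-concavity is assumed. From two derivatives of the log-density we build a symmetric matrix $B$. The posterior of a Gaussian spike is Gaussian with precision $B$, up to an error in Fisher information that is bounded uniformly in the dimension. Consequently the mutual information is $\frac12\log\det B$ to leading order, and the recoverable fraction of the signal is one minus the limiting average inverse eigenvalue of $B$.

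For noise obtained by general linear filtering of independent variables, we find the exact detection threshold and a spectral test that attains it. For Gaussian noise with general correlations among all entries, a linear spectral statistic of $B$ is asymptotically most powerful among all tests below the threshold.

## 1 Introduction

Principal component analysis (PCA) searches for a low-rank signal among the top eigenvectors of a data matrix. In white Gaussian noise its high-dimensional limits are known exactly. A spike creates an outlying eigenvalue only above a threshold (Baik, Ben Arous and Péché, 2005). Below it, the best test is a linear spectral statistic (LSS), a sum $\sum_i\varphi(\lambda_i)$ over all eigenvalues (Onatski, Moreira and Hallin, 2013).

Noise in applications is rarely white. Dobriban (2017) allowed correlated, non-Gaussian variables and found the best LSS of the sample covariance matrix. In such noise, however, these eigenvalues can discard information. With independent non-Gaussian entries, one should first transform each entry. With unequal variances, one should reweight the entries and correct the diagonal. With rotationally invariant noise, one should transform the eigenvalues. Each rule has its own theory, tied to independence or to invariance.

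Is there always a matrix whose spectrum determines what can be learned about the spike? Can it be written down from the noise law? Where is the threshold when all entries may be correlated? We answer these questions for Gaussian spikes.

### 1.1 Our contributions

Suppose we observe the $n\times p$ matrix $X=Z+\theta uv^\top/\sqrt n$, where $u,v$ are standard Gaussian vectors and the noise $Z$ has joint density $e^{-V}$. Form

$$
B=\begin{pmatrix} I_n+\theta^2S_1/n & -\theta\,\nabla V/\sqrt n\\ -\theta\,\nabla V^\top/\sqrt n & I_p+\theta^2S_2/n\end{pmatrix},\qquad
\begin{aligned}(S_1)_{ik}&=\textstyle\sum_j\partial_{ij}\partial_{kj}V,\\ (S_2)_{jl}&=\textstyle\sum_i\partial_{ij}\partial_{il}V,\end{aligned}
\tag{1}
$$

with the derivatives evaluated at $X$. Our results are as follows.

1. If $\nabla^2V$ is bounded, the posterior of $(u,v)$ is approximately $\mathcal N(0,B^{-1})$, with a dimension-free error bound (Theorem 2.1).
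2. The spectrum of $B$ determines the mutual information and the recoverable fraction of the signal. The bottom eigenspace of $B$ attains that fraction (Theorems 2.2 and 2.3).
3. Under a smoothness condition, detection is governed by the spectral gap of $B$ under the null (Theorem 2.4).
4. For linear noise models, Gaussian or not, we obtain the exact threshold with no gap assumption (Theorem 2.5).
5. For correlated Gaussian noise, the subcritical log-likelihood ratio is asymptotically the LSS $-\frac12\log\det B$, up to centering (Theorem 2.6).

Two restrictions apply throughout: the spike has a Gaussian prior, and the noise law is known. The tests of Dobriban (2017) need only the population spectrum. We assume more knowledge, allow much more general noise, and optimize over all procedures.

### 1.2 Related work

The closest results treat independent entries, separable covariances, or rotationally invariant noise. We compare them with ours in Section 2.4, after the statements.

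## 2 Sharp detection under general noise

It is convenient to treat rectangular and symmetric data together. We observe

$$
Y=Z+\theta\,\psi(x)\in\mathbb R^D,\qquad \psi_a(x)=\tfrac12x^\top A_ax,\qquad x\sim\mathcal N(0,I_N).
$$

Here $A_1,\dots,A_D$ are symmetric $N\times N$ matrices, and $Z$ is independent of $x$ with density $e^{-V}$. Put $A(w)=\sum_aw_aA_a$. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. We always assume:

- **(A1)** $\|A(w)\|_F^2\le\kappa|w|^2/N$ for all $w\in\mathbb R^D$.
- **(A2)** $V\in C^2(\mathbb R^D)$ and $\|\nabla^2V\|\le L$.

Condition (A1) is the usual scaling of spiked models. Define

$$
G(y)=A(\nabla V(y)),\qquad S(y)=\sum_{a,b}\partial_a\partial_bV(y)\,A_aA_b,\qquad B_\theta(y)=I-\theta G(y)+\theta^2S(y).
$$

We abbreviate $B=B_\theta(Y)$, and write $B=B_+-B_-$ for its positive and negative parts. Some results also use:

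- **(A3)** $\|S(y)-S(y')\|_F\le L'|y-y'|/\sqrt N$ for all $y,y'$.

Let $P_\theta$ be the law of $Y$ and $\mathcal L_\theta=dP_\theta/dP_0$. A test of $P_0$ against $P_\theta$ is *consistent* if both error probabilities tend to zero. In limits, $N\to\infty$ and $D,A,V$ may vary, while $\theta>0$, $\kappa$, $L$ and $L'$ are fixed. Constants $c,C$ do not depend on $N$.

### 2.1 Main results

Let $\pi(x\mid Y)$ be the posterior density, and set $\Lambda=2\theta^4\kappa^2L^2$.

**Theorem 2.1 (Gaussian posterior).** *For every $N$,*
$$
\mathbb E\,\big|\nabla_x\log\pi(x\mid Y)+Bx\big|^2\le\Lambda .
$$
*The same bound holds with $B_+$ in place of $B$, and $\mathbb E\operatorname{tr}B_-\le\Lambda/2$.*

When $B\succ0$, the left side is the Fisher divergence of the posterior from $\mathcal N(0,B^{-1})$. The squared norm of the posterior score is of order $N$, so the error is smaller by a full factor of $N$.

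The sign of $x$ is not identifiable. To break this symmetry, let $\xi=\sqrt h\,x+g$ be side information, with $g$ an independent standard Gaussian vector. Put $m=\mathbb E[x\mid Y,\xi]$ and $R_h=(B_++hI)^{-1}$.

**Theorem 2.2 (Optimal estimation and mutual information).** *For every $N$ and $h>0$,*
$$
\mathbb E\,|m-\sqrt h\,R_h\xi|^2\le\frac{\Lambda}{h^2},\qquad
\Big|\,\mathbb E|x-m|^2-\mathbb E\operatorname{tr}R_h\Big|\le\frac{\sqrt{\Lambda N}}h ,
$$
$$
\Big|\,I(x;Y)-\tfrac12\,\mathbb E\log\det(B_++hI)\Big|\le\frac{Nh}2+\frac\Lambda h+\frac{\sqrt{\Lambda N}}2 .
$$

Thus the Bayes estimator is obtained by solving one linear system. Taking $h=N^{-1/2}$ gives the mutual information with error $O(\sqrt N)$. We next remove the side information.

**Theorem 2.3 (Recoverable fraction).** *Suppose the empirical spectral distribution of $B$ converges weakly, in probability, to a nonrandom law $\mu$. Then $\mu$ is carried by $(0,\infty)$, and*
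$$
q:=1-\int\frac{d\mu(s)}{s}\in[0,1],\qquad \frac{I(x;Y)}N\to\frac12\int\log s\,d\mu(s).
$$

1. *Every orthogonal projection $\Pi=\Pi(Y)$ with $\mathbb E\operatorname{rank}\Pi=o(N)$ satisfies $\limsup\mathbb E|\Pi x|^2/N\le q$.*
2. *Let $\Pi_\epsilon$ project onto the eigenvectors of $B$ with eigenvalue at most $\epsilon$. There is a sequence $\epsilon_N\to0$ such that $\mathbb E\operatorname{rank}\Pi_{\epsilon_N}=o(N)$ and $\mathbb E|\Pi_{\epsilon_N}x|^2/N\to q$.*

*Under (A3), $B_\theta(Z)$ and $B_\theta(Y)$ have the same limiting spectral distribution.*

The posterior must account for a total variance of about $N$. The bulk of the spectrum of $B$ accounts for $(1-q)N$, and the rest sits on eigenvectors with eigenvalue near zero. Under (A3), one can therefore compute $q$ from pure noise.

**Theorem 2.4 (Detection and the spectral gap).** *Assume (A3), and fix $c>0$.*

1. *Suppose $\mathbb P(\lambda_{\min}(B_t(Z))<c)=O(1/N)$, uniformly in $t\in[0,\theta]$. Then $W_2(P_\theta,P_0)=O(1)$, and every unit vector $\hat w(Y)$ has $\mathbb E(\hat w^\top x)^2=O(1)$. If independent Gaussian noise of any fixed positive variance is added to each coordinate of $Y$, no test is consistent.*
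2. *Suppose $\mathbb P(\lambda_{\min}(B_\theta(Z))<c)\to0$, and $\mu$ exists with $q>0$. Then rejecting when $\lambda_{\min}(B)\le c/2$ is consistent. The rank of $\Pi_{c/2}$ is bounded by a constant with probability tending to one, and $\mathbb E|\Pi_{c/2}x|^2/N\to q$.*

If $\Pi_{c/2}$ has rank one in part 2, Theorem 2.3 shows that the bottom eigenvector has the best possible asymptotic overlap. For general noise, the gap is a hypothesis about the null distribution. We now give a broad class for which neither this hypothesis nor the added Gaussian noise is needed.

### 2.2 The exact threshold for linear noise

Call the noise *linear* if $Z=F\zeta$, where $F$ is any invertible $D\times D$ matrix with $\|F^{-1}\|\le C$, and the $\zeta_a$ are iid with a fixed density $e^{-\ell}$. We require that $\zeta_a$ be Gaussian, or that $\ell\in C^3$ with $\ell',\ell'',\ell'''$ bounded. Logistic and Student variables qualify. The filter $F$ may mix all entries of the data matrix.

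On symmetric matrices define the self-adjoint map
$$
\mathcal K(M)=\mathbb E\,[G(Z)\,M\,G(Z)],
$$
and let $\rho_N$ be its spectral radius.

**Theorem 2.5 (Sharp threshold).** *Let the noise be linear, and suppose $\theta^2\rho_N\to\varrho$.*

1. *If $\varrho<1$, then $\mathrm{KL}(P_\theta\|P_0)=O(1)$, so no test is consistent. Every unit vector $\hat w(Y)$ has $\mathbb E(\hat w^\top x)^2=O(1)$.*
2. *If $\varrho>1$, there are constants $t\in(0,\theta)$ and $c>0$ such that rejecting when $\lambda_{\min}(B_t(Y))<-c$ is consistent. A uniformly random unit vector $\hat w$ in the span of the eigenvectors of $B_t(Y)$ with eigenvalue below $-2c$ has $\liminf\mathbb E(\hat w^\top x)^2/N>0$.*

Below the threshold one can still ask for the best power. Let $\Phi$ be the normal distribution function and $z_\alpha=\Phi^{-1}(\alpha)$.

**Theorem 2.6 (An optimal LSS).** *In Theorem 2.5, let the noise be Gaussian and $\varrho<1$. There is $c_0>0$ with the following property. Fix a smooth $\varphi$ with bounded $\varphi',\varphi''$ that equals $-\frac12\log$ on $[c_0,\infty)$. Put $T=\operatorname{tr}\varphi(B)$ and $\sigma_N^2=\operatorname{Var}_0T$. Then $\sigma_N=O(1)$, and under both hypotheses*
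$$
\log\mathcal L_\theta=T-\mathbb E_0T-\sigma_N^2/2+o_P(1).
$$
*The largest power of any level $\alpha$ test is $\Phi(z_\alpha+\sigma_N)+o(1)$. It is attained by rejecting for large $T$.*

### 2.3 Examples

**Data matrices.** For the model of Section 1.1, take $x=(u,v)$ and $N=n+p$. Let $A_{ij}$ have entries $n^{-1/2}$ in positions $(i,n+j)$ and $(n+j,i)$, and zeros elsewhere. Then $\kappa=2N/n$, and $B$ is the matrix (1). Missing entries are handled by deleting coordinates. A spike of fixed rank $k$ corresponds to $A_a\otimes I_k$.

**Correlated variables.** Let the noise rows be $\Sigma_i^{1/2}\zeta_i$, with $\|\Sigma_i^{-1}\|\le C$ and $J=\mathbb E\,\ell'(\zeta_{11})^2$. Applying $\mathcal K$ twice to block diagonal matrices gives
$$
\rho_N^2=J^2\,\lambda_{\max}\Big(\big[n^{-2}\operatorname{tr}(\Sigma_i^{-1}\Sigma_k^{-1})\big]_{i,k\le n}\Big).
$$
The noise model of Dobriban (2017) has $\Sigma_i=\Sigma$, with limiting spectrum $H$ and $p/n\to\gamma$. The spike adds variance $\eta=\theta^2\gamma$ in the direction of $v$. Consistent detection is possible if
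$$
\eta^2J^2\int s^{-2}\,dH(s)>\gamma,
$$
and impossible under the reverse strict inequality. White Gaussian noise gives the classical threshold $\eta=\sqrt\gamma$.

**Invariant noise.** Let $Y=Z+\theta xx^\top/\sqrt N$ be symmetric, with $V(Z)=\frac N2\operatorname{tr}U(Z/\sqrt N)+\text{const}$ and $U''$ bounded. If $\lambda_j$ are the eigenvalues of $Y/\sqrt N$, then $B=b(Y/\sqrt N)$, where
$$
b(s)=1-\theta U'(s)+\frac{\theta^2}N\sum_j\frac{U'(s)-U'(\lambda_j)}{s-\lambda_j}+\frac{\theta^2}NU''(s).
$$
For $U(s)=s^2/2$, Theorem 2.3 returns the known value $q=(1-\theta^{-2})_+$. In this case the left side in Theorem 2.1 tends to $2\theta^4$, so the order of that bound cannot be improved.

### 2.4 Related work

For white Gaussian noise, the estimation limits are given by Lelarge and Miolane (2019). For independent non-Gaussian entries, the score transformation is due to Lesieur, Krzakala and Zdeborová (2015) and Perry et al. (2018). Chung and Lee (2019) combined it with LSS tests.

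Variance profiles were studied by Guionnet et al. (2022). The corresponding spectral method was proposed by Pak, Ko and Krzakala (2023), and analyzed by Mergny, Ko and Krzakala (2024) and Bandeira et al. (2024). Zhang and Mondelli (2024) treat separable Gaussian covariances. Yang, Sen and Lu (2026) and Du, Hu and Lepsveridze (2026) treat multi-view models.

For invariant noise, $1-b$ is the empirical version of the preprocessing function that Barbier et al. (2024) derived by the replica method. See Dudeja, Liu and Ma (2024) for optimality among iterative algorithms, and Chen et al. (2026) for rectangular replica predictions.

Many of these papers allow non-Gaussian priors, which we do not. To our knowledge, no earlier result covers noise laws with neither independence nor invariance, or general correlations among all entries.

The form of $B$ and the use of negative eigenvalues are inspired by the Bethe Hessian of Saade, Krzakala and Zdeborová (2014). The missing variance $q$ is analogous to condensation in the spherical model of Berlin and Kac (1952). Breaking symmetry with side information is a standard device. The new step is identity (5) below.

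## 3 Proofs

### 3.1 Main steps of the proofs

We first recognize the error in Theorem 2.1 as a Gaussian divergence, whose variance is small. Integration by parts under the posterior then gives the estimation results. For detection, we transport $P_0$ to $P_\theta$ and bound the speed of the transport. For linear noise, the spectrum of $B_t$ is located through a factorization of its free model.

Let $A^*(M)=(\operatorname{tr}A_aM)_a$. By duality, (A1) gives $|A^*(M)|^2\le\kappa\|M\|_F^2/N$. Since $\psi(x)=\frac12A^*(xx^\top)$ and $\partial_k\psi(x)=A^*(xe_k^\top)$,
$$
|\psi(x)|^2\le\frac{\kappa|x|^4}{4N},\qquad \sum_k|\partial_k\psi(x)|^2=\sum_a|A_ax|^2\le\kappa|x|^2,\qquad\|\nabla\psi(x)\|^2\le\frac{\kappa|x|^2}N. \tag{2}
$$
In particular $\|\sum_aA_a^2\|\le\kappa$ and $\|S\|\le\kappa L$.

Integration by parts gives $\mathbb E(w\cdot\nabla V(Z))^2\le L|w|^2$. Hence $\mathbb E\|G(Z)\|_F^2\le\kappa LN$. Also $G$ is $L\sqrt{\kappa/N}$-Lipschitz in Frobenius norm, so
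$$
\mathbb E\|B_t(Y)\|_F^2\le CN\qquad(t\le\theta). \tag{3}
$$
Under (A3), for $t\le\theta$,
$$
\|B_t(y)-B_t(y')\|_F\le\frac{C|y-y'|}{\sqrt N},\qquad \|B_t(Y)-B_t(Z)\|_F\le\frac{C|x|^2}N. \tag{4}
$$

An integrable density satisfying (A2) is bounded. All posteriors below therefore have Gaussian tails, which justifies integration by parts in $x$.

### 3.2 Proof of Theorem 2.1

The posterior is proportional to $\exp\{-|x|^2/2-V(Y-\theta\psi(x))\}$. At the true $x$, its score is $-x+\theta G(Z)x$.

Fix $Z$, and consider the matrix function
$$
\Psi(x)=G(Z+\theta\psi(x))-G(Z).
$$
By the chain rule, $\partial_k\Psi=\theta\sum_{a,b}\partial_a\partial_bV(Y)\,(A_bx)_k\,A_a$. Thus $\sum_k(\partial_k\Psi)e_k=\theta S(Y)x$, and
$$
\nabla_x\log\pi(x\mid Y)+Bx=-\theta\Big(\Psi(x)\,x-\sum_k\partial_k\Psi(x)\,e_k\Big). \tag{5}
$$

For a $C^1$ vector field $f$ that has polynomial growth together with its derivative, the Skorokhod isometry (Nualart, 2006, Section 1.3) states that
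$$
\mathbb E(x\cdot f-\operatorname{div}f)^2=\mathbb E|f|^2+\mathbb E\sum_{j,k}\partial_jf_k\,\partial_kf_j\le\mathbb E|f|^2+\mathbb E\|\nabla f\|_F^2 .
$$
Apply this to each row of $\Psi$. By (A1), (A2) and (2),
$$
\mathbb E\|\Psi\|_F^2\le\frac{\kappa L^2\theta^2}N\,\mathbb E|\psi|^2\le\frac34\theta^2\kappa^2L^2,\qquad
\mathbb E\sum_k\|\partial_k\Psi\|_F^2\le\frac{\kappa L^2\theta^2}N\,\mathbb E\sum_k|\partial_k\psi|^2\le\theta^2\kappa^2L^2 .
$$
Together with (5), this proves the first claim.

Write $\langle\cdot\rangle$ for the posterior mean, and let $w$ be a unit eigenvector of $B$ with eigenvalue $\beta<0$. Since $\langle(w^\top x)\,\partial_w\log\pi\rangle=-1$,
$$
\big\langle(\partial_w\log\pi+\beta w^\top x)^2\big\rangle=\big\langle(\partial_w\log\pi)^2\big\rangle+2|\beta|+\beta^2\big\langle(w^\top x)^2\big\rangle .
$$
Replacing $\beta$ by zero thus lowers the error by at least $2|\beta|$. Summing over the negative eigenvalues gives the other two claims. ∎

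### 3.3 Proof of Theorem 2.2

Put $r=\nabla_x\log\pi(x\mid Y)+B_+x$, so that $\mathbb E|r|^2\le\Lambda$. Now let $\langle\cdot\rangle$ denote the mean given $(Y,\xi)$, and $\Gamma_h$ the posterior covariance. The posterior score is
$$
r-(B_++h)x+\sqrt h\,\xi .
$$
Integrating it against $1$ and against $x-m$ gives, for $h\ge0$,
$$
(B_++h)m=\sqrt h\,\xi+\langle r\rangle,\qquad (B_++h)\Gamma_h=I+\langle r(x-m)^\top\rangle. \tag{6}
$$
The first identity gives the bound on $m$. The second gives, for deterministic $W$,
$$
\big|\mathbb E\operatorname{tr}W\Gamma_h-\mathbb E\operatorname{tr}WR_h\big|\le\|W\|\sqrt{\Lambda N}/h. \tag{7}
$$
Taking $W=I$ gives the mean squared error.

Let $\hat x=\sqrt hR_h\xi$. The scores of the posterior and of $\mathcal N(\hat x,R_h)$ differ by $r$. By the Gaussian logarithmic Sobolev inequality (Gross, 1975), their expected Kullback–Leibler divergence $d$ is at most $\Lambda/(2h)$.

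Integrating the score against $x-\hat x$ gives
$$
\mathbb E\,(x-\hat x)^\top(B_++h)(x-\hat x)=N+\mathbb E\,(x-\hat x)^\top r .
$$
Inserting this in the Gaussian log-density, we get
$$
I(x;Y,\xi)=\tfrac12\mathbb E\log\det(B_++h)+d-\tfrac12\mathbb E\,(x-\hat x)^\top r .
$$
Finally, $(\mathbb E|x-\hat x|^2)^{1/2}\le\sqrt N+\sqrt\Lambda/h$, and $0\le I(x;\xi\mid Y)\le I(x;\xi)\le Nh/2$. ∎

### 3.4 Proof of Theorem 2.3

The bound on $\operatorname{tr}B_-$ shows that $\mu$ is carried by $[0,\infty)$. By Theorem 2.2,
$$
\mathbb E|m|^2/N\to1-\int(s+h)^{-1}d\mu(s). \tag{8}
$$
This limit is nonnegative. Letting $h\downarrow0$ shows that $\int s^{-1}d\mu\le1$.

For the mutual information, use Theorem 2.2 at fixed $h$, with (3) for uniform integrability. Then let $h\downarrow0$.

For part 1, compare $\Pi m$ with the estimator $\Pi\xi/\sqrt h$. Since $g$ is independent of $Y$,
$$
\mathbb E|\Pi x|^2=\mathbb E|\Pi m|^2+\mathbb E|\Pi(x-m)|^2\le\mathbb E|m|^2+\mathbb E\operatorname{rank}\Pi/h .
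$$
Apply (8) and let $h\downarrow0$.

For part 2, take $h=0$ in (6). Then $m=0$ because $\psi$ is even, and $\Gamma:=\Gamma_0=\mathbb E[xx^\top\mid Y]$. Multiply by $B^{-1}(I-\Pi_\epsilon)$, with the inverse taken on the range of $I-\Pi_\epsilon$, and take traces:
$$
\mathbb E\,\Big|\operatorname{tr}(I-\Pi_\epsilon)\Gamma-\operatorname{tr}B^{-1}(I-\Pi_\epsilon)\Big|\le\sqrt{\Lambda N}/\epsilon. \tag{9}
$$
If $\epsilon$ is not an atom of $\mu$, it follows that
$$
\frac{\mathbb E|\Pi_\epsilon x|^2}N\to1-\int_{s>\epsilon}\frac{d\mu(s)}s,\qquad\frac{\mathbb E\operatorname{rank}\Pi_\epsilon}N\to\mu([0,\epsilon])\le\epsilon .
$$
A diagonal argument gives $\epsilon_N$. The last assertion follows from (4) and the Hoffman–Wielandt inequality. ∎

### 3.5 Proof of Theorem 2.4

We first control the posterior when $B$ has a gap. Let $\varepsilon=\mathbb E[|r|^2\mid Y]$.

**Lemma 3.1.** *Fix $c>0$. On the event $\{B\succeq cI\}$,*
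$$
\|\Gamma\|\le C(1+\varepsilon),\qquad\|\Gamma-B^{-1}\|_F^2\le C\varepsilon(1+\varepsilon).
$$
*If this event fails with probability $\beta$, then $\mathbb E\|\Gamma\|\le C(1+N\beta)$ and $\mathbb E\|\Gamma\|_F^2\le CN(1+N\beta)$.*

*Proof.* On the event, (6) gives $\Gamma=B^{-1}+B^{-1}\langle rx^\top\rangle$. Cauchy–Schwarz in each row gives $\|\langle rx^\top\rangle\|_F^2\le\varepsilon\|\Gamma\|$. Hence $\|\Gamma\|\le c^{-1}(1+\sqrt{\varepsilon\|\Gamma\|})$, and the first two bounds follow.

Next, $\operatorname{tr}\Gamma=\mathbb E[|x|^2\mid Y]$ has mean $N$ and variance at most $2N$. Therefore $\mathbb E[(\operatorname{tr}\Gamma)^2;\operatorname{tr}\Gamma>2N]\le8N$. When $\operatorname{tr}\Gamma\le2N$, use $\|\Gamma\|_F^2\le2N\|\Gamma\|$, bounding $\|\Gamma\|$ by $C(1+\varepsilon)$ on the event and by $2N$ off it. ∎

*Part 1.* Let $Y_t=Z+t\psi(x)$ and $\bar\psi_t(y)=\mathbb E[\psi(x)\mid Y_t=y]$. The laws $P_t$ solve the continuity equation
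$$
\partial_tP_t+\operatorname{div}(\bar\psi_tP_t)=0,
$$
with a square integrable velocity. By the superposition principle (Ambrosio, Gigli and Savaré, 2008, Theorem 8.2.1), there is a random absolutely continuous path with $\tilde Y_t\sim P_t$ and $\frac d{dt}\tilde Y_t=\bar\psi_t(\tilde Y_t)$.

Put $d(t)=\mathbb E|\tilde Y_t-\tilde Y_0|^2$ and $\beta_t=\mathbb P(\lambda_{\min}(B_t(Y_t))<c/2)$. The hypothesis, (4) and Markov's inequality give
$$
\beta_t\le C(1+d(t))/N .
$$
Now $\bar\psi_t=\frac12A^*(\Gamma)$, with $\Gamma$ computed at strength $t$. So Lemma 3.1 yields $\mathbb E|\bar\psi_t(Y_t)|^2\le C(1+d(t))$. Also
$$
d(t)\le\theta\int_0^t\mathbb E|\bar\psi_s(Y_s)|^2\,ds .
$$
By Gronwall's inequality, for all $t\le\theta$,
$$
d(t)\le C,\qquad\beta_t\le C/N,\qquad\mathbb E|\bar\psi_t(Y_t)|^2\le C. \tag{10}
$$

This bounds $W_2$. Lemma 3.1 also gives $\mathbb E(\hat w^\top x)^2\le\mathbb E\|\Gamma\|\le C$.

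After adding Gaussian noise of variance $\delta$, convexity bounds the Kullback–Leibler divergence by $d(\theta)/(2\delta)$. A bounded divergence implies that the alternative is contiguous to the null, which rules out consistent tests.

*Part 2.* The type I error vanishes by hypothesis, and $\mu$ is carried by $[c,\infty)$. Under the alternative, $\operatorname{tr}\Gamma/N\to1$ in probability. By (9), $\operatorname{tr}(I-\Pi_{c/2})\Gamma/N\to1-q$ in probability and in mean. Hence $\Pi_{c/2}\ne0$ with probability tending to one, and $\mathbb E|\Pi_{c/2}x|^2/N\to q$.

If $B_\theta(Z)\succeq cI$ and $|x|^2\le2N$, then (4) and the Hoffman–Wielandt inequality bound the rank of $\Pi_{c/2}$ by $C/c^2$. ∎

### 3.6 Proof of Theorem 2.5

**Step 1: reduction.** Replacing $Y$ by $F^{-1}Y$ leaves $G$ and $S$ unchanged, and preserves (A1) with a new $\kappa$. After also rescaling $\zeta$, we may assume $Z=\zeta$ and $\mathbb E\ell'(\zeta_a)^2=\mathbb E\ell''(\zeta_a)=1$. Then
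$$
G(y)=\sum_a\ell'(y_a)A_a,\qquad S(y)=\sum_a\ell''(y_a)A_a^2,\qquad\mathcal K(M)=\sum_aA_aMA_a .
$$
Put $\bar S=\mathcal K(I)$.

We have $\|A_a\|_F^2\le\kappa/N$, $\sum_a\|A_a\|_F^2\le\kappa N$ and $\sum_a(\operatorname{tr}A_a)^2\le\kappa$. Therefore
$$
\sum_a\mathbb E\psi_a(x)^4\le C\sum_a\big((\operatorname{tr}A_a)^4+\|A_a\|_F^4\big)\le C. \tag{11}
$$
Also $\sum_a(\operatorname{tr}MA_a^2)^2\le\frac\kappa N\sum_a\|MA_a\|_F^2\le\frac{\kappa^2}N\|M\|_F^2$. By duality,
$$
\Big\|\sum_aw_aA_a^2\Big\|_F\le\kappa|w|/\sqrt N, \tag{12}
$$
so (A3) holds.

Since $\|\sum_aA_a^4\|\le\kappa^2/N$, the matrix Hoeffding inequality (Tropp, 2012, Theorem 1.3) gives
$$
\mathbb P(\|S(Z)-\bar S\|>\delta)\le2Ne^{-c\delta^2N}.
$$
Separating the indices with $|w_a|\le\delta$ from the rest shows that
$$
\Big\|\sum_aw_aA_a^2\Big\|\le\kappa\delta+\frac{\kappa}{N\delta^3}\sum_aw_a^4 .
$$
Take $w_a=\ell''(Y_a)-\ell''(Z_a)$ and use (11). We conclude that the bounded variable $\|S(Y)-\bar S\|$ tends to zero in probability.

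We need two facts about $\mathcal K$. First, $w^\top\mathcal K(zz^\top)w=|A^*(wz^\top)|^2$, so
$$
\|\mathcal K(M)\|\le\frac\kappa N\operatorname{tr}M\quad(M\succeq0),\qquad\text{and hence}\qquad\|\mathcal K^k(I)\|\le\kappa\rho_N^{k-1}\quad(k\ge1). \tag{13}
$$
Second, $\mathcal K$ preserves positivity, so $|\operatorname{tr}M\mathcal K(M)|\le\operatorname{tr}|M|\,\mathcal K(|M|)$. Thus $\rho_N$ is an eigenvalue with a nonzero eigenvector $P\succeq0$.

**Step 2: the free model.** Let $\mathsf c_1,\dots,\mathsf c_D$ be the left creation operators on the full Fock space, with vacuum $\Omega$ and vacuum state $\tau$. They satisfy $\mathsf c_a^*\mathsf c_b=\delta_{ab}$, and the $\mathsf c_a+\mathsf c_a^*$ form a free semicircular family. With $\mathsf a=\sum_aA_a\otimes\mathsf c_a$, define
$$
B_t^{\rm free}=(I+t^2\bar S)\otimes1-t(\mathsf a+\mathsf a^*)=(1-t\mathsf a)^*(1-t\mathsf a)\succeq0. \tag{14}
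$$

We compare it with $\bar B_t=I+t^2\bar S-tG(Z)$, using the following known result.

**Lemma 3.2** (Bandeira, Boedihardjo and van Handel, 2023; Brailovskaya and van Handel, 2024). *The following hold uniformly in $t\in[0,\theta]$.*

1. *For each $\delta>0$, the probability that some eigenvalue of $\bar B_t$ is farther than $\delta$ from the spectrum of $B_t^{\rm free}$ decays faster than every power of $N$.*
2. *For each continuous $f$ vanishing at infinity, $\|\mathbb Ef(\bar B_t)-(\mathrm{id}\otimes\tau)f(B_t^{\rm free})\|\to0$.*

The first paper compares a Gaussian matrix with its free model, and the second compares a sum of independent bounded matrices with its Gaussian model. In their notation, (A1) gives $\sigma=O(1)$ and $v,\sigma_*,R=O(N^{-1/2})$. Their spectrum theorems bound the distance in part 1 by
$$
C\big\{(v\sigma)^{1/2}(\log N)^{3/4}+\sigma_*s^{1/2}+R^{1/3}\sigma^{2/3}s^{2/3}+Rs\big\}
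$$
with probability at least $1-2Ne^{-s}$, and we take $s=N^{1/8}$. Their resolvent theorems give part 2 for $f(\lambda)=(z-\lambda)^{-1}$ with $z\notin\mathbb R$, and these functions span a dense subspace. For Gaussian $\zeta$ only the first paper is needed, and the terms in $R$ are absent.

By Step 1, part 1 also holds for $B_t(Z)$.

**Step 3: below the threshold.** By (13), $\|\mathsf a^k\|^2=\|\mathcal K^k(I)\|\le\kappa\rho_N^{k-1}$. If $\varrho<1$, the series $\sum_kt^k\mathsf a^k$ is therefore bounded uniformly in $t\le\theta$ and large $N$. By (14), $B_t^{\rm free}\succeq2c$ for some $c>0$. Lemma 3.2 now verifies the hypothesis of Theorem 2.4(1). This gives (10) and the claim about $\hat w$.

Taylor's formula gives
$$
\partial_a\log\mathcal L_t(Y_t)=\big\langle\ell'(Y_{t,a})-\ell'(Y_{t,a}-t\psi_a)\big\rangle=t\,\ell''(Y_{t,a})\,\bar\psi_{t,a}+O(\langle\psi_a^2\rangle).
$$
By (10) and (11),
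$$
\mathbb E|\nabla\log\mathcal L_t(Y_t)|^2\le C. \tag{15}
$$

Differentiate $\log\mathcal L_t(Y_t)$ in $t$. The term $\partial_t\log\mathcal L_t=\langle\psi(x)\cdot\nabla V(Z)\rangle$ has mean zero. Hence
$$
\mathrm{KL}(P_\theta\|P_0)=\int_0^\theta\mathbb E\big[\bar\psi_t\cdot\nabla\log\mathcal L_t\big]\,dt\le C .
$$
This proves part 1.

**Step 4: the free model above the threshold.** Let $\varrho>1$ and $0<h<(\varrho-1)/4$. Put
$$
M=(\mathrm{id}\otimes\tau)(B_\theta^{\rm free}+h)^{-1},\qquad Q=I-M .
$$
The operator $1-\theta\mathsf a$ does not change the vacuum component of a vector. So $B_\theta^{\rm free}$ dominates the projection onto $\mathbb C^N\otimes\Omega$, and $Q\succeq0$.

The words with a given last letter span a copy of the Fock space. Taking the Schur complement at the vacuum therefore gives
$$
M^{-1}=(1+h)I+\theta^2\bar S-\theta^2\mathcal K(M).
$$
Equivalently,
$$
Q=\Theta(I+\Theta)^{-1},\qquad\Theta=hI+\theta^2\mathcal K(Q).
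$$

In particular $(1+\|\Theta\|)Q\succeq\Theta$. Taking the trace against $P$ gives $1+\|\Theta\|\ge\theta^2\rho_N$. On the other hand, (13) gives $\|\Theta\|\le h+\theta^2\kappa\operatorname{tr}Q/N$. For large $N$, therefore,
$$
\frac{\operatorname{tr}Q}N\ge q_0:=\frac{\varrho-1}{2\theta^2\kappa}.
$$
Since $\Theta-Q=\Theta Q\succeq Q^2$, we obtain
$$
\theta^2\operatorname{tr}\bar SQ-\operatorname{tr}Q=\operatorname{tr}(\Theta-Q)-hN\ge(q_0^2-h)N. \tag{16}
$$

**Step 5: a negative direction.** Let $m$ be the posterior mean with side information $h$, so that $\mathbb E\,mm^\top=I-\mathbb E\Gamma_h$.

The function $s\mapsto(s_++h)^{-1}$ is Lipschitz, and $\mathbb E\|B-\bar B_\theta\|_F=o(\sqrt N)$ by (4) and Step 1. By Lemma 3.2(1), we may cut this function off below $-1$ when evaluating it at $\bar B_\theta$. Thus (7) and Lemma 3.2(2) give
$$
\mathbb E|m|^2=\operatorname{tr}Q+o(N),\qquad\mathbb E\,m^\top S(Y)m=\operatorname{tr}\bar SQ+o(N).
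$$
By (6) and $\mathbb E\,m^\top\xi=\sqrt hN$, we also have $\mathbb E\,m^\top Bm\le hN+\sqrt{\Lambda N}$.

For $t=(1-\delta)\theta$,
$$
B_t(Y)=(1-\delta)B+\delta I-\delta(1-\delta)\theta^2S(Y).
$$
Using (16),
$$
\mathbb E\,m^\top B_t(Y)m/N\le2h-\delta q_0^2+\delta^2\theta^2\kappa+o(1).
$$
Choose $\delta$ small, and then $h$ small. The right side is then at most $-4c$ for some $c>0$ and all large $N$.

Let $\Pi$ project onto the eigenvectors of $B_t(Y)$ with eigenvalue below $-2c$, and let $\nu=\|B_t(Y)_-\|$. Since $m^\top B_t(Y)m\ge-2c|m|^2-\nu|\Pi m|^2$,
$$
\mathbb E\,\nu|\Pi m|^2\ge2cN .
$$

By (14) and Lemma 3.2, the event $\{B_t(Z)\succeq-cI,\ |x|^2\le2N\}$ fails with probability smaller than every power of $N$. This controls the type I error. On this event, (4) bounds $\nu$ and $\operatorname{rank}\Pi$ by constants. Its complement contributes $o(N)$, by (3) and Hölder's inequality. Hence
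$$
\mathbb E|\Pi x|^2\ge\mathbb E|\Pi m|^2\ge c_1N .
$$
This proves the claim about $\hat w$. It also shows that $\mathbb P(\lambda_{\min}(B_t(Y))<-2c)$ stays away from zero.

It remains to show that $\operatorname{Var}\lambda_{\min}(B_t(Y))=O(1/N)$. Given $x$, this eigenvalue is a concave function of the independent pairs $(\ell'(Y_a),\ell''(Y_a))$. By (A1) and (12), its Lipschitz constant is $C/\sqrt N$. The conditional variance is therefore $O(1/N)$, by the Efron–Stein inequality for bounded pairs or the Poincaré inequality in the Gaussian case.

By (2) and (4), the conditional mean has gradient at most $C|x|/N$. Its variance is also $O(1/N)$, by the Gaussian Poincaré inequality. Thus the power tends to one. ∎

### 3.7 Proof of Theorem 2.6

As before, assume $Z$ is standard Gaussian. Then
$$
\nabla\log\mathcal L_\theta=\tfrac\theta2A^*(\Gamma),\qquad\nabla T=-\theta A^*(\varphi'(B)).
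$$

**The expansion under the alternative.** By (10), $\lambda_{\min}(B)\ge c/2$ with probability tending to one. On $\{|x|^2\le2N\}$, this eigenvalue is a $C/\sqrt N$-Lipschitz function of $(Z,x)$. Take $c_0=c/4$. Gaussian concentration shows that
$$
\mathcal E=\{B\succeq c_0I,\ |x|^2\le2N\}
$$
fails with exponentially small probability.

Put $f=\log\mathcal L_\theta-T$. On $\mathcal E$, Lemma 3.1 gives
$$
|\nabla f|^2=\tfrac{\theta^2}4|A^*(\Gamma-B^{-1})|^2\le C\varepsilon(1+\varepsilon)/N .
$$
For Gaussian noise, the vector in (5) is a cubic polynomial in $x$. Hypercontractivity therefore gives $\mathbb E\varepsilon^2\le C$. Off $\mathcal E$, we use that $|\nabla f|$ has polynomially bounded moments. The Poincaré inequality in $(Z,x)$ and (2) yield
$$
\operatorname{Var}_\theta f\le\mathbb E\big[|\nabla f(Y)|^2(1+\theta^2\kappa|x|^2/N)\big]=O(1/N).
$$
So there are constants $c_N$ such that, under $P_\theta$,
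$$
\log\mathcal L_\theta=T-\mathbb E_0T+c_N+o_P(1). \tag{17}
$$

**Mutual contiguity.** Theorem 2.5 shows that $P_\theta$ is contiguous to $P_0$. For the converse, let
$$
\mathcal G=\{y:\log\mathcal L_\theta(y)\ge-1,\ |\nabla\log\mathcal L_\theta(y)|\le K\}.
$$
We have $P_\theta(\log\mathcal L_\theta<-1)\le e^{-1}$. By (15), $P_\theta(\mathcal G)\ge1/2$ for a large constant $K$. By contiguity, $P_0(\mathcal G)$ stays away from zero. Gaussian concentration then gives $\operatorname{dist}(Z,\mathcal G)=O_P(1)$.

The function $\log\mathcal L_\theta$ is a log-Laplace transform, and hence convex. Therefore
$$
\log\mathcal L_\theta(Z)\ge-1-K\operatorname{dist}(Z,\mathcal G).
$$
Thus $1/\mathcal L_\theta$ is tight under $P_0$, and $P_0$ is contiguous to $P_\theta$. In particular, (17) also holds under the null.

**Normality and power.** By (A1), $|\nabla T|\le C$, so $\sigma_N\le C$. The second derivative of $T$ in a direction $w$ is at most $\theta^2\|\varphi''\|_\infty\|A(w)\|_F^2$ in absolute value. Hence $\|\nabla^2T\|\le C/N$.

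The second-order Poincaré inequality (Chatterjee, 2009, Theorem 2.2) bounds the total variation distance between the null law of $T$ and the normal law with the same mean and variance by
$$
2\sqrt5\,\big(\mathbb E|\nabla T|^4\big)^{1/4}\big(\mathbb E\|\nabla^2T\|^4\big)^{1/4}/\sigma_N^2\le C/(N\sigma_N^2).
$$

By tightness, $c_N$ is bounded. Along any subsequence with $\sigma_N\to\sigma$ and $c_N\to c_*$, we get $\log\mathcal L_\theta\Rightarrow\mathcal N(c_*,\sigma^2)$ under $P_0$. This includes the case $\sigma=0$.

Le Cam's first lemma forces $c_*=-\sigma^2/2$. His third lemma and the Neyman–Pearson lemma give the stated power (van der Vaart, 1998, Chapter 6). ∎
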